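\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\JJ}{\langle J\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\begin{document}

\title[Basis theorems for quantum wreath products]{Sharp basis theorems for quantum wreath products and their cyclotomic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

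\begin{abstract}
Lai, Nakano and Xiang proved that a quantum wreath product $B\wr_Q\cH(d)$ has a PBW basis exactly when its parameters satisfy nine conditions. In this paper their theorem is sharpened and then extended to cyclotomic quotients. Three of the nine conditions are shown to be superfluous, while none of the other six can be omitted.

The cyclotomic quotients considered here come from an arbitrary two-sided ideal of an arbitrary base algebra $B$, and the twist may be any nondegenerate one, such as the flip. A single explicit operator on $B\ot B$ gives necessary and sufficient conditions for the quotient and its defining ideal to have the expected bases. For the flip and ideals of finite codimension, the first rank in which these bases fail is a distance in a graph of central characters, and every rank $d\geq 2$ occurs in this way. A dimension formula that remains valid beyond this rank is also obtained.
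\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The quantum wreath product $A_d=B\wr_Q\cH(d)$ of Lai, Nakano and Xiang \cite{LNX24} is generated by the tensor power $B^{\ot d}$ of an algebra $B$ and by Hecke-like elements $H_1,\dots,H_{d-1}$. Its relations depend on parameters $Q=(R,S,\rho,\sigma)$. The main theorem of \cite{LNX24} lists nine conditions (P1)--(P9) on $Q$ which, for $d\ge 3$, hold if and only if $A_d$ is free over $B^{\ot d}$ with basis $\{H_w\}_{w\in\Sigma_d}$.

Some of the algebras that motivated this construction, notably the Ariki--Koike algebras, are realized in \cite{LNX24} only as quotients
\[
A_d^J=A_d/\langle J\ot 1^{\ot d-1}\rangle,
\]
where $J$ is a two-sided ideal of $B$. The basis theorem says nothing about such quotients. This paper addresses two problems.
\begin{enumerate}[(A)]
\item Determining which of the nine conditions are really needed;
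\item Finding necessary and sufficient conditions for the basis theorem to persist in $A_d^J$.
\end{enumerate}
In what follows $K$ is a commutative ring, the base algebra $B$ is free over $K$, and $\ot$ means $\ot_K$.

\subsection{The PBW Conditions}
Theorem~\ref{thm:six} solves Problem (A). A subset of the nine conditions guarantees a PBW basis if and only if it contains (P2), (P3), (P4), (P5), (P6) and (P8). Moreover, only one of the two identities in (P6) has to be checked. In particular, the cubic equation (P7) for $\rho$ is always a consequence of the others.

Elias \cite{E22} described the ambiguities that govern bases of Hecke-type algebras. Minets \cite{Mi26} recently rewrote the conditions as Yang--Baxter equations when $\sigma$ is a twisted flip and $\rho$ is inner after a localization; he also noted that the identity $\rho(1\ot1)=0$ in (P1) is automatic. Theorem~\ref{thm:six} places no restriction on $\sigma$ or $\rho$.

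\subsection{Cyclotomic Quotients}
Define two operators on $B\ot B$ by
\[
\tau(a\ot b)=(a\ot1)\sigma(b\ot 1),\qquad \delta(a\ot b)=(a\ot1)\rho(b\ot1).
\]
Assume that $\tau$ is bijective; for the flip it is the identity. Our solution to Problem (B) is expressed through the operator
\[
\theta=r_R\tau-\delta\tau^{-1}(r_S\tau+\delta),
\]
where $r_R$ and $r_S$ denote right multiplication. When $Q$ satisfies the PBW conditions, we prove the following.
\begin{enumerate}[(A)]
\item The algebra $A_d^J$ is identified with $(B/J)^{\ot d}\ot K\Sigma_d$ by an explicit family of words, for \emph{every} ideal $J$ and every $d$, if and only if $\theta$ is bijective (Theorem~\ref{thm:all}).
\item For a single ideal $J$, the quotients $A_k^J$ and their defining ideals have the expected bases for $k\le d$ if and only if $\theta$ becomes bijective over $A_k^J$, modulo a chosen stable submodule of $B$, for $k<d$ (Theorem~\ref{thm:one}). This includes bases of the usual form $(b_{i_1}\ot\dots\ot b_{i_d})H_w$.
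\item For the flip and $\dim B/J<\infty$, over an algebraically closed field, the criterion in (B) can be read off from a graph on the central characters of $B$ which depends only on $\theta$ (Theorem~\ref{thm:graph}).
\item In contrast with the case $J=0$, no bounded rank decides the question. There is a fixed $Q$ with $B=\mathbb{C}[x]$ and $H_i^2=1$ such that $J=(x-1/n)$ gives $\dim A^J_d=d!$ for $d\le n$, but $\dim A^J_{n+1}=(n+1)!-1$ (Example~\ref{ex:late}). Such defects are computed by a Fredholm index (Theorem~\ref{thm:index}).
\end{enumerate}
Some special cases are collected in Table~\ref{tab:main}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
Quantum wreath product & Base algebra & Range of the basis theorem\\
\hline
$\rho=0$ and $R$ invertible, e.g.\ Hu algebras & arbitrary & all $J$, all $d$\\
\hline
Degenerate affine Hecke, wreath Hecke, affine zigzag & $F[x]$ & all $J$, all $d$\\
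\hline
Affine Hecke, Yokonuma--Hecke, Frobenius Hecke & $F[x^{\pm1}]$ & all $J$, all $d$\\
\hline
$H^2=1$, $Hx_1=x_2H+x_1x_2$ & $\mathbb{C}[x]$ & up to rank $n$ for $J=(x-1/n)$\\
\hline
\end{tabular}
\medskip
\caption{Cyclotomic quotients of some quantum wreath products.}
\label{tab:main}
\end{table}

Cyclotomic basis theorems have been proved family by family. The prototype is due to Ariki and Koike \cite{AK94}; see \cite[\S7.5]{K05} for the degenerate case, \cite{WW08} for wreath Hecke algebras, and \cite{CP16} for Yokonuma--Hecke algebras. Savage \cite[Theorem~6.11]{Sa20} and Rosso--Savage \cite[Theorem~4.10]{RS20} allowed coefficients in a Frobenius algebra, and Mathas--Stroppel \cite[Theorem~5.3.1]{MS26} treated a common deformation of these two settings. In those works $B$ is a (skew or Laurent) polynomial ring over a Frobenius algebra and $J$ is generated by one monic polynomial. Lai and Minets \cite[\S1.2]{LM25} raised the prospect of a uniform cyclotomic theory for their quantum wreath products of polynomial type. Proposition~\ref{prop:poly} supplies its basis theorem.

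Three ideas are borrowed from earlier work. The presentation of $A^J_{k+1}$ as a cokernel in Lemma~\ref{lem:ideal} is modeled on Kang--Kashiwara's treatment of cyclotomic quiver Hecke algebras \cite{KK12}. Words of the shape used in Theorem~\ref{thm:all} appear for $G(m,1,d)$ in \cite{BM97}. A basis of the defining ideal is constructed along with that of the quotient in \cite{K05,Sa20,RS20}. Our proofs use the basis theorem of \cite{LNX24}, but none of the known cyclotomic ones.

\subsection{}
We do not treat superalgebras or deformed braid relations. The bijectivity of $\tau$ is a hypothesis of all our cyclotomic results. It is necessary for the bases of Theorem~\ref{thm:all} when $B$ is finite-dimensional (Proposition~\ref{prop:nondeg}); we do not know whether it is necessary in general.

\subsection{}
Section~\ref{sec:pre} recalls the basis theorem of \cite{LNX24}. Our three basis theorems are stated in Section~\ref{sec:str}, illustrated in Section~\ref{sec:ex}, and proved in Section~\ref{sec:proof}. Section~\ref{sec:flip} contains the graph criterion and the dimension formula. The examples showing that various hypotheses are needed are in Appendix~\ref{sec:app}.

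\section{Preliminaries}\label{sec:pre}

\subsection{Quantum Wreath Products}
Fix $R,S\in B\ot B$ and $K$-linear endomorphisms $\rho,\sigma$ of $B\ot B$, with $\sigma$ bijective. A subscript $i$ on an element or an endomorphism of $B\ot B$ places it in positions $i,i+1$ of $B^{\ot d}$. For $b\in B$ we write $b^{(j)}=1^{\ot j-1}\ot b\ot 1^{\ot d-j}$. The \emph{flip} is the map $a\ot b\mapsto b\ot a$.

\begin{Def}[\cite{LNX24}]
The algebra $A_d=B\wr_Q\cH(d)$ is generated by $B^{\ot d}$ and $H_1,\dots,H_{d-1}$, subject to the braid relations of $\Sigma_d$ and
\begin{equation}\label{eq:rel}
H_i^2=S_iH_i+R_i,\qquad H_ia=\sigma_i(a)H_i+\rho_i(a)\quad(a\in B^{\ot d}).
\end{equation}
It \emph{has a PBW basis} if the elements $H_w$, $w\in\Sigma_d$, form a basis of $A_d$ as a left $B^{\ot d}$-module.
\end{Def}
We set $A_0=K$ and $A_1=B$, and write $H=H_1$ in $A_2$.

\subsection{The Nine Conditions}
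Let $l_a$ and $r_a$ be left and right multiplication by $a$. We label the conditions of \cite[\S3.2]{LNX24} as in \cite{LM25}. The first four are identities on $B\ot B$. The others are identities on $B^{\ot3}$, imposed for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$.
\begin{align}
&\sigma(1)=1,\qquad \rho(1)=0,\tag{P1}\\
&\sigma(ab)=\sigma(a)\sigma(b),\qquad \rho(ab)=\sigma(a)\rho(b)+\rho(a)b,\tag{P2}\\
&\sigma(S)S+\rho(S)+\sigma(R)=S^2+R,\qquad \rho(R)+\sigma(S)R=SR,\tag{P3}\\
&r_S\sigma^2+\rho\sigma+\sigma\rho=l_S\sigma,\qquad r_R\sigma^2+\rho^2=l_S\rho+l_R,\tag{P4}\\
&\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j,\qquad \rho_i\sigma_j\sigma_i=\sigma_j\sigma_i\rho_j,\tag{P5}\\
&\rho_i\sigma_j\rho_i=r_{S_j}\sigma_j\rho_i\sigma_j+\rho_j\rho_i\sigma_j+\sigma_j\rho_i\rho_j,\tag{P6}\\
&\rho_i\rho_j\rho_i+r_{R_i}\sigma_i\rho_j\sigma_i=\rho_j\rho_i\rho_j+r_{R_j}\sigma_j\rho_i\sigma_j,\tag{P7}\\
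&S_i=\sigma_j\sigma_i(S_j),\qquad R_i=\sigma_j\sigma_i(R_j),\qquad \rho_j\sigma_i(S_j)=0=\rho_j\sigma_i(R_j),\tag{P8}\\
&\sigma_j\rho_i(S_j)S_j+\rho_j\rho_i(S_j)+\sigma_j\rho_i(R_j)=0=\rho_j\rho_i(R_j)+\sigma_j\rho_i(S_j)R_j.\tag{P9}
\end{align}

\begin{thm}[{\cite[Theorem 3.3.1]{LNX24}}]\label{thm:LNX}
The algebra $A_2$ has a PBW basis if and only if \textup{(P1)--(P4)} hold. For $d\geq3$, the algebra $A_d$ has a PBW basis if and only if \textup{(P1)--(P9)} hold. In these cases the $H_w$ also form a basis of $A_d$ as a right $B^{\ot d}$-module.
\end{thm}

Under (P1)--(P9), both $A_k\ot B$ and $B\ot A_k$ are subalgebras of $A_{k+1}$. We always identify $A_k$ with $A_k\ot 1$.

\section{Structure Theory}\label{sec:str}

\subsection{Sufficient Conditions}
The following sharpening of Theorem~\ref{thm:LNX} is proved in Section~\ref{sec:six} and Appendix~\ref{sec:indep}.

\begin{thm}\label{thm:six}
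Let $d\geq 3$.
\begin{enumerate}[\upshape(a)]
\item The algebra $A_d$ has a PBW basis if and only if \textup{(P2)--(P5)} and \textup{(P8)} hold, and \textup{(P6)} holds for at least one of the two choices of $(i,j)$.
\item None of \textup{(P2), (P3), (P4), (P5), (P6), (P8)} follows from the other eight conditions.
\end{enumerate}
\end{thm}

\subsection{Cyclotomic Quantum Wreath Products}
\begin{Def}
Let $J\neq B$ be a two-sided ideal of $B$. For $d\ge1$, let $\JJ_d$ be the two-sided ideal of $A_d$ generated by $J^{(1)}$, and put $\JJ_0=0$. The \emph{cyclotomic quotient} attached to $J$ is $A_d^J=A_d/\JJ_d$.
\end{Def}

\begin{Def}
Define $\tau(a\ot b)=a^{(1)}\sigma(b^{(1)})$ and $\delta(a\ot b)=a^{(1)}\rho(b^{(1)})$ on $B\ot B$. We call $\sigma$ \emph{nondegenerate} if $\tau$ is bijective, and in that case we set
\begin{equation}\label{eq:theta}
\theta=r_R\tau-\delta\tau^{-1}(r_S\tau+\delta).
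\end{equation}
\end{Def}
For instance, $a\ot b\mapsto\phi(b)\ot\psi(a)$ is nondegenerate for any automorphisms $\phi,\psi$ of $B$. \emph{Except in Section~\ref{sec:six} and the appendix, we assume from now on that \textup{(P1)--(P9)} hold and that $\sigma$ is nondegenerate.}

The meaning of $\theta$ is the following. For $\xi=\sum a\ot b$, put $N(\xi)=\sum a^{(1)}Hb^{(1)}\in A_2$. The relations \eqref{eq:rel} give
\begin{equation}\label{eq:rank2}
N(\xi)=\tau(\xi)H+\delta(\xi),\qquad
N(\xi)H=\theta(\xi)+N\big(\tau^{-1}(\tau(\xi)S+\delta(\xi))\big).
\end{equation}
Thus $A_2=(B\ot B)\oplus B^{(1)}HB^{(1)}$, and $\theta(1\ot b)$ is the first component of $Hb^{(1)}H$.

Each $\phi\in\{\tau,\delta,\theta\}$ is left $B$-linear in the first tensor factor. So for a right $A_k$-module $M$ and $1\le i\le k$ we can form $\phi^{(i)}=M\ot_B\phi$, where $B$ acts on $M$ through position $i$. Explicitly,
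\begin{equation}\label{eq:phii}
\phi^{(i)}\colon M\ot B\to M\ot B,\qquad m\ot b\mapsto\sum m\,p^{(i)}\ot q,\qquad\text{where }\phi(1\ot b)=\sum p\ot q .
\end{equation}

\subsection{All Ideals at Once}
For $k\geq0$, $1\le j\le k+1$ and $b\in B$, define elements of $A_{k+1}$ by
\begin{equation}\label{eq:PU}
P_{k,j}(b)=b^{(k+1)}H_kH_{k-1}\cdots H_j,\qquad
U_{k,j}(b)=H_k\cdots H_1\,b^{(1)}H_1\cdots H_{j-1}.
\end{equation}
Empty products are equal to $1$. Note that $U_{k,j}(J)\subseteq\JJ_{k+1}$.

\begin{thm}\label{thm:all}
The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item The operator $\theta$ is bijective.
\item For every $J$ and every $d$, the map
\[
\bigoplus_{j_1,\dots,j_d}(B/J)^{\ot d}\to A_d^J,\qquad
(b_1\ot\dots\ot b_d)_{j_1,\dots,j_d}\mapsto U_{0,j_1}(b_1)U_{1,j_2}(b_2)\cdots U_{d-1,j_d}(b_d),
\]
is bijective. Here the sum runs over the $d!$ sequences with $1\le j_k\le k$.
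\item The map in \textup{(b)} is bijective for $J=0$ and $d=2$.
\end{enumerate}
\end{thm}

\subsection{A Single Ideal}\label{sec:one}
Fix a basis $\{b_i\}_{i\in I}$ of $B$ and disjoint subsets $I_J,I_C\subseteq I$. Assume that the $b_i$ with $i\in I_J$ span $J$, and that the span $C$ of the $b_i$ with $i\in I_C$ is \emph{stable}, meaning that
\[
\tau(B\ot C)=B\ot C,\qquad \delta(B\ot C)\subseteq B\ot C,\qquad\theta(B\ot C)\subseteq B\ot C.
\]
The choice $C=0$ is always stable. Starting from $\cB_0=\{1\}$ and $\cJ_0=\emptyset$, define indexed families $\cB_k$ in $A_k$ and $\cJ_k$ in $\JJ_k$ by
\begin{align*}
\cB_{k+1}&=\{yP_{k,j}(b_i)\mid y\in\cB_k,\ i\in I_C\}\sqcup\{yU_{k,j}(b_i)\mid y\in\cB_k,\ i\notin I_C\cup I_J\},\\
\cJ_{k+1}&=\{yP_{k,j}(b_i)\mid y\in\cJ_k,\ i\in I\}\sqcup\{yU_{k,j}(b_i)\mid y\in\cB_k,\ i\in I_J\},
\end{align*}
where $1\le j\le k+1$ throughout. If $C=0$, then $\cB_d$ consists of the words in Theorem~\ref{thm:all}. If $B=C\oplus J$, then
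\begin{equation}\label{eq:PBWform}
\cB_d=\{(b_{i_1}\ot\dots\ot b_{i_d})H_w\mid i_1,\dots,i_d\in I_C,\ w\in\Sigma_d\}.
\end{equation}
In particular, $J=0$ and $C=B$ give the PBW basis of $A_d$.

\begin{thm}\label{thm:one}
For $d\geq1$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item For $1\le k<d$, the operator $\theta^{(k)}$ induces a bijection of $A_k^J\ot(B/C)$.
\item For $1\le k\le d$, the family $\cB_k$ is a $K$-basis of $A_k^J$ and the family $\cJ_k$ is a $K$-basis of $\JJ_k$.
\end{enumerate}
Suppose in addition that $K$ is a field and $\dim B/J<\infty$. Suppose also that either $\dim B<\infty$, or $\sigma$ is the flip and $B$ is torsion-free of finite rank over a central subalgebra which is a domain. Then \textup{(a)} and \textup{(b)} are equivalent to:
\begin{enumerate}[\upshape(a)]
\setcounter{enumi}{2}
\item For $1\le k\le d$, the family $\cB_k$ is a $K$-basis of $A_k^J$.
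\end{enumerate}
\end{thm}
Without the additional assumptions, (c) need not imply (a); see Example~\ref{ex:c}.

\section{Examples of Cyclotomic Quotients}\label{sec:ex}

\subsection{The Case \texorpdfstring{$\rho=0$}{rho=0}}
Here $\theta=r_R\tau$, which is bijective exactly when $R$ is invertible. Hence Theorem~\ref{thm:all} applies to all ideals of the base algebra for the Yokonuma--Hecke algebras, the Frobenius Hecke algebras, and the Hu algebras under the assumptions of \cite[\S4.1]{LNX24}.

\subsection{Polynomial Type}\label{sec:poly}
Let $F$ be an algebra that is free over $K$, and let $B=F[x]$ or $B=F[x^{\pm1}]$. Write $x_i=x^{(i)}$, let $\sigma$ be the flip, and let $\partial(p)=(p-\sigma(p))/(x_1-x_2)$. Following \cite{LM25}, take $R,\Delta^{ij}\in F\ot F$ and set
\begin{equation}\label{eq:poly}
\beta=\sum_{0\le i,j\le1}\Delta^{ij}x_1^ix_2^j,\qquad S=\Delta^{10}-\Delta^{01},\qquad \rho(up)=\sigma(u)\partial(p)\beta,
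\end{equation}
for $u\in F\ot F$ and $p$ a (Laurent) polynomial in $x_1,x_2$ over $K$. We continue to assume (P1)--(P9). By \cite[\S3]{LM25}, they hold if $F$ is finite-dimensional over a field, $R$ is central, $R$ and the $\Delta^{ij}$ are fixed by $\sigma$, $u\Delta^{ij}=\Delta^{ij}\sigma(u)$ for all $u\in F\ot F$, and $\Delta^{00}_1\Delta^{11}_2=\Delta^{01}_1\Delta^{10}_2$.

Define elements of $B\ot F$, the second only in the Laurent case, by
\begin{align*}
\varpi_+&=R-(\Delta^{10}+\Delta^{11}x_1)(\Delta^{01}+\Delta^{11}x_1),\\
\varpi_-&=R-(\Delta^{01}+\Delta^{00}x_1^{-1})(\Delta^{10}+\Delta^{00}x_1^{-1}).
\end{align*}

\begin{prop}\label{prop:poly}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $R$ and $\varpi_+$ are invertible, and so is $\varpi_-$ in the Laurent case, then $\theta$ is bijective.
\item Let $B=F[x]$, let $J$ be generated by a central monic polynomial of degree $m\geq1$, and let $C=\bigoplus_{0\le n<m}Fx^n$. Then $C$ is stable. Condition \textup{(a)} of Theorem~\ref{thm:one} holds if and only if, for $1\le k<d$, the image of $\varpi_+$ under $B\ot F\to A_k^J\ot F$, $b\ot g\mapsto b^{(k)}\ot g$, is invertible.
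\end{enumerate}
\end{prop}

\begin{proof}
Write $B\ot B=\bigoplus_n(B\ot F)x_2^n$. For $u\in B\ot F$ we have $\delta(ux_2^n)=u\,\partial(x_1^n)\beta$. This involves only powers of $x_2$ between $0$ and $n$, and the coefficient of $x_2^n$ is $u\gamma_n$, where
\[
\gamma_0=0,\qquad \gamma_n=\Delta^{01}+\Delta^{11}x_1\quad(n>0),\qquad \gamma_n=-\Delta^{10}-\Delta^{00}x_1^{-1}\quad(n<0).
\]
Since $\tau$ is the identity, $\theta$ is triangular in the same sense. Its diagonal entries are right multiplication by $R-(S+\gamma_n)\gamma_n$, which equals $R$, $\varpi_+$ and $\varpi_-$ in the three cases. This proves (a) and the stability of $C$.

Put $M=A_k^J$. On $M\ot(B/C)=\bigoplus_{n\geq m}(M\ot F)x^n$ the operator $\theta^{(k)}$ is triangular, and every diagonal entry is $r_{\varpi_+}$. So it is bijective if $\varpi_+$ is invertible in $M\ot F$. Conversely, suppose that it is bijective. Restricting to the lowest summand shows that $r_{\varpi_+}$ is injective. Then $\theta^{(k)}$ preserves the degree of every nonzero element, so it maps the lowest summand onto itself. Thus $r_{\varpi_+}$ is bijective, and $\varpi_+$ is invertible.
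\end{proof}

\subsection{(Degenerate) Affine Hecke Algebras and Their Variants}
The degenerate affine Hecke, wreath Hecke and affine zigzag algebras have $B=F[x]$ and $\beta=\Delta^{00}$. The affine Hecke and affine Yokonuma--Hecke algebras, and the affine Frobenius Hecke algebras of a symmetric algebra $F$, have $B=F[x^{\pm1}]$ and $\beta=\Delta^{01}x_2$. In all these cases every diagonal entry of $\theta$ is the invertible scalar $R$.

Let $J$ be generated by a central monic polynomial of degree $m$, with invertible constant term in the Laurent case, and let $C=\bigoplus_{0\le n<m}Fx^n$. Then $\theta$ is bijective on $B\ot B$ and on $B\ot C$, hence on $B\ot(B/C)$. Theorem~\ref{thm:one} therefore recovers the known bases \eqref{eq:PBWform}, including that of Ariki and Koike. Theorem~\ref{thm:all} covers all the other ideals as well. For example, take $F=K[c]/(c^2)$, $R=1$ and $\beta=c\ot1+1\ot c$. For the non-principal ideal $J=(cx,x^2)$ of $F[x]$, the algebra $A_d^J$ is free of rank $3^d\,d!$.

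\section{Proofs of the Basis Theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:six}(a)}\label{sec:six}
\begin{proof}
By Theorem~\ref{thm:LNX}, it suffices to deduce all nine conditions from the stated ones. Since $\sigma$ is multiplicative and bijective, $\sigma(1)=1$. Then (P2) gives $\rho(1)=2\rho(1)$. So (P1) holds, and $A_2$ has a PBW basis.

Step 1: We construct operators satisfying \eqref{eq:rel}. Put $T=B^{\ot3}$, $T_1=A_2\ot B$ and $T_2=B\ot A_2$, so that $T_i=T\oplus TH_i$. Let $V$ be the free left $T$-module with basis $\{v_w\}_{w\in\Sigma_3}$. For fixed $i$, it is the direct sum of the submodules $Tv_w\oplus Tv_{s_iw}$ with $s_iw>w$. Identify each of them with $T_i$ via $v_w\mapsto1$ and $v_{s_iw}\mapsto H_i$. This makes $V$ a left $T_i$-module. We obtain operators $H_1,H_2$ on $V$ satisfying \eqref{eq:rel}, and we set
\[
D=H_1H_2H_1-H_2H_1H_2 .
\]
By construction $Dv_1=0$.

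Step 2: We record two identities for $D$. Let $e_{ij}$ be the left side minus the right side of (P6). Let $e$ be the corresponding difference for (P7) with $(i,j)=(1,2)$. For $a\in T$,
\begin{align*}
H_iH_jH_ia={}&\sigma_i\sigma_j\sigma_i(a)H_iH_jH_i+\rho_i\sigma_j\sigma_i(a)H_jH_i+\sigma_i\sigma_j\rho_i(a)H_iH_j+\rho_i\sigma_j\rho_i(a)H_j\\
&+\sigma_i\rho_j\sigma_i(a)(S_iH_i+R_i)+(\rho_i\rho_j\sigma_i+\sigma_i\rho_j\rho_i)(a)H_i+\rho_i\rho_j\rho_i(a).
\end{align*}
Subtracting the two instances of this formula and using (P5), we get
\begin{equation}\label{eq:Da}
Da=\sigma_1\sigma_2\sigma_1(a)D-e_{21}(a)H_1+e_{12}(a)H_2+e(a).
\end{equation}
Next, $H_1D+DH_2=H_1^2H_2H_1-H_2H_1H_2^2$. By (P8), for $Y\in\{R,S\}$ we have
\[
H_2H_1Y_2=Y_1H_2H_1+\sigma_2\rho_1(Y_2)H_2+\rho_2\rho_1(Y_2).
\]
Expanding the squares therefore gives
\begin{equation}\label{eq:DH}
H_1D+DH_2=S_1D-gH_2-g',
\end{equation}
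where $g$ and $g'$ are the two expressions in (P9) for $(i,j)=(1,2)$.

Step 3: Suppose that $e_{21}=0$, and put $W=T_2v_1=Tv_1\oplus Tv_{s_2}$. By \eqref{eq:DH} we have $Dv_{s_2}=-gv_{s_2}-g'v_1\in W$. Then \eqref{eq:Da} shows that $DW\subseteq W$. Using \eqref{eq:DH} again, we find $H_1DW\subseteq W$. On the other hand,
\[
H_1(av_1+a'v_{s_2})\equiv\sigma_1(a)v_{s_1}+\sigma_1(a')v_{s_1s_2}\pmod W,
\]
so $0$ is the only element of $W$ that $H_1$ sends into $W$. Hence $DW=0$. Applying \eqref{eq:Da} and \eqref{eq:DH} to $v_1$ now gives $e_{12}=e=0$ and $g=g'=0$.

Steps 2 and 3 remain valid when the indices $1$ and $2$ are interchanged. So either instance of (P6) implies the other, together with (P7) and both instances of (P9).
\end{proof}

\subsection{Three Families of Generators}
We compare the elements \eqref{eq:PU} through an intermediate family,
\[
N_{k,j}(b)=H_kH_{k-1}\cdots H_j\,b^{(j)}\qquad(1\le j\le k+1).
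\]
For a right $A_k$-module $M$, extend $P_{k,j}$ to the map $M\ot B\to M\ot_{A_k}A_{k+1}$ given by $m\ot b\mapsto m\ot P_{k,j}(b)$. Summing over $j$ gives a map
\[
P_k\colon (M\ot B)^{\oplus(k+1)}\to M\ot_{A_k}A_{k+1}.
\]
Define $N_k$ and $U_k$ in the same way. The elements $s_k\cdots s_j$ are the shortest representatives of the cosets $\Sigma_k\backslash\Sigma_{k+1}$, so $P_k$ is bijective by Theorem~\ref{thm:LNX}.

\begin{lem}\label{lem:N}
For $\xi\in M\ot B$,
\[
N_{k,j}(\xi)\in P_{k,j}(\tau^{(k)}\cdots\tau^{(j)}\xi)+\sum_{i>j}\im P_{k,i}.
\]
In particular, $N_k$ is bijective. If $C$ is stable, then $N_k$ and $P_k$ map $(M\ot C)^{\oplus(k+1)}$ onto the same submodule.
\end{lem}

\begin{proof}
It suffices to treat $M=A_k$. We use descending induction on $j$, starting from $N_{k,k+1}=P_{k,k+1}$. Since $B^{(j)}$ commutes with $H_{j+1},\dots,H_k$, the first formula in \eqref{eq:rank2} gives
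\[
N_{k,j}(\xi)=N_{k,j+1}(\tau^{(j)}\xi)H_j+N_{k,j+1}(\delta^{(j)}\xi).
\]
Moreover $P_{k,j+1}(a\ot b)H_j=P_{k,j}(a\ot b)$, while $P_{k,i}(a\ot b)H_j=P_{k,i}(aH_j\ot b)$ for $i>j+1$. The formula follows. The same induction shows that $P_k^{-1}N_k$ preserves $(M\ot C)^{\oplus(k+1)}$. It is triangular, and its diagonal entries are bijective both on $M\ot B$ and on $M\ot C$.
\end{proof}

\begin{lem}\label{lem:U}
For $\xi\in M\ot B$,
\[
U_{k,j}(\xi)\in N_{k,j}(\theta^{(j-1)}\cdots\theta^{(1)}\xi)+\sum_{i<j}\im N_{k,i}.
\]
\end{lem}

\begin{proof}
It suffices to treat $M=A_k$ and $\xi=1\ot b$. We use induction on $k$, starting from $U_{0,1}=N_{0,1}$. For $j\le k$ we have $U_{k,j}(b)=H_kU_{k-1,j}(b)$. Since $H_k$ commutes with $A_{k-1}$, we also have $H_kN_{k-1,i}(\eta)=N_{k,i}(\eta)$ for $\eta\in A_{k-1}\ot B$. This settles the cases $j\le k$.

Finally, $U_{k,k+1}(b)=U_{k,k}(b)H_k$. For $i<k$ and $b'\in B$, the braid relations give $N_{k,i}(b')H_k=H_{k-1}N_{k,i}(b')$. For $i=k$, the second formula in \eqref{eq:rank2}, placed in positions $k,k+1$, gives
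\[
N_{k,k}(\eta)H_k\in N_{k,k+1}(\theta^{(k)}\eta)+\im N_{k,k}\qquad(\eta\in A_k\ot B).
\]
So the case $j=k+1$ follows from the case $j=k$.
\end{proof}

\subsection{The Cyclotomic Ideal}
\begin{lem}\label{lem:ideal}
Let $M$ be a right $A_k^J$-module.
\begin{enumerate}[\upshape(a)]
\item We have $\JJ_{k+1}=\JJ_kA_{k+1}+\sum_jA_kU_{k,j}(J)$. Hence there is an exact sequence
\begin{equation}\label{eq:KK}
(M\ot J)^{\oplus(k+1)}\xrightarrow{\ U_k\ }M\ot_{A_k}A_{k+1}\to M\ot_{A_k^J}A_{k+1}^J\to0.
\end{equation}
\item If $\sigma$ is the flip, then the first map in \eqref{eq:KK} is left $B$-linear. Here $B$ acts by left multiplication on $J$, and by left multiplication in position $k+1$ on $A_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are clear for $k=0$, so let $k\geq1$.

(a) We have $A_{k+1}=\sum_j(B\ot A_k)H_1\cdots H_{j-1}$ and $J^{(1)}(B\ot A_k)=(B\ot A_k)J^{(1)}$. Together with Lemma~\ref{lem:N}, this gives
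\[
\JJ_{k+1}=\sum_jA_{k+1}J^{(1)}H_1\cdots H_{j-1}=\sum_{i,j}A_kN_{k,i}(B)J^{(1)}H_1\cdots H_{j-1}.
\]
For $i\geq2$, the elements of $N_{k,i}(B)$ commute with $J^{(1)}$, so these terms lie in $\JJ_kA_{k+1}$. The terms with $i=1$ are $A_kU_{k,j}(J)$.

(b) For $a\in B$ and $b\in J$ we have $U_{k,j}(ab)=N_{k,1}(a)b^{(1)}H_1\cdots H_{j-1}$. As $\tau$ is the identity, Lemma~\ref{lem:N} gives $N_{k,1}(a)\in P_{k,1}(a)+\sum_{i\geq2}A_kP_{k,i}(B)$. For $i\geq 2$, the elements of $P_{k,i}(B)$ commute with $b^{(1)}$. Hence $U_{k,j}(ab)\equiv a^{(k+1)}U_{k,j}(b)$ modulo $\JJ_kA_{k+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
\begin{proof}
If $\theta$ is bijective, then so is each $\theta^{(i)}$, and $U_k$ is bijective by Lemmas~\ref{lem:N} and~\ref{lem:U}. Taking $M=A_k^J$ in \eqref{eq:KK}, we see that $U_k$ induces a bijection $(A_k^J\ot B/J)^{\oplus(k+1)}\to A_{k+1}^J$. Induction on $d$ gives (b), and (c) is a special case of (b). Finally, (c) says that $U_1$ is bijective for $M=B$. Since $N_1^{-1}U_1$ is triangular with diagonal entries $1$ and $\theta$, this implies (a).
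\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
\begin{proof}
All three statements hold for $d=1$. By induction, we may assume that (a) and (b) hold for $d=k\geq 1$ and compare the new assertions for $d=k+1$. Put
\[
M=A_k^J,\qquad V=M\ot_{A_k}A_{k+1}=A_{k+1}/\JJ_kA_{k+1}.
\]

Step 1: We restate (b) in rank $k+1$. Since $P_k$ is bijective, the first part of $\cJ_{k+1}$ is a basis of $\JJ_kA_{k+1}$. By Lemma~\ref{lem:ideal}(a), the second part spans the image of $\JJ_{k+1}$ in $V$. So (b) holds in rank $k+1$ exactly when this second part and $\cB_{k+1}$ together form a $K$-basis of $V$. Equivalently,
\begin{equation}\label{eq:Mbasis}
\{P_{k,j}(b_i)\mid i\in I_C\}\sqcup\{U_{k,j}(b_i)\mid i\notin I_C\}\qquad(1\le j\le k+1)
\end{equation}
is a basis of the left $M$-module $V$.

Step 2: We compare \eqref{eq:Mbasis} with (a). Its first part is a basis of $V_C=P_k((M\ot C)^{\oplus(k+1)})$. By Lemma~\ref{lem:N}, the map $N_k$ identifies $V/V_C$ with $(M\ot B/C)^{\oplus(k+1)}$. The $b_i$ with $i\notin I_C$ form a basis of $B/C$. So the second part of \eqref{eq:Mbasis} defines an endomorphism of $(M\ot B/C)^{\oplus(k+1)}$, and \eqref{eq:Mbasis} is a basis exactly when this endomorphism is bijective. By Lemma~\ref{lem:U} it is triangular, with diagonal entries induced by
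\[
1,\quad\theta^{(1)},\quad\theta^{(2)}\theta^{(1)},\quad\dots,\quad\theta^{(k)}\cdots\theta^{(1)}.
\]
For $i<k$, the operator $\theta^{(i)}$ on $M\ot B/C$ is obtained from the one on $A_i^J\ot B/C$ by applying $M\ot_{A_i^J}-$, so it is bijective. Thus the first $k$ diagonal entries are bijective. It follows that \eqref{eq:Mbasis} is a basis if and only if $\theta^{(k)}$ is bijective on $M\ot B/C$. This proves that (a) and (b) are equivalent.

Step 3: Assume (c) in rank $k+1$, and the additional hypotheses. To obtain (b) it remains to show that the first map in \eqref{eq:KK} is injective. Its cokernel has finite dimension $(k+1)\dim M\cdot\dim B/J$. If $\dim B<\infty$, then injectivity follows by counting dimensions. Otherwise the central domain $Z_0\subseteq B$ is infinite-dimensional, so every finite-dimensional $Z_0$-module is torsion. In particular, $J$ and $B$ have the same rank. By Lemma~\ref{lem:ideal}(b), our map is a $Z_0$-linear map between torsion-free modules of the same finite rank. Its cokernel is torsion, so it is injective.
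\end{proof}

\section{Central Characters and Dimensions}\label{sec:flip}
In this section $K$ is an algebraically closed field, $\sigma$ is the flip, and $\ell=\dim B/J$ is finite. Condition (a) of Theorem~\ref{thm:one} involves the algebras $A_k^J$ of smaller rank. Our first aim is to replace it by a condition on $\theta$, $C$ and $B/J$ alone.

\subsection{Specializations of \texorpdfstring{$\theta$}{theta}}
Let $Z$ be the center of $B$. Let $X$ be the set of algebra homomorphisms $\chi\colon Z\to K$ whose kernel $\fm_\chi$ satisfies $\fm_\chi B\neq B$. Every character of $Z$ occurring in a finite-dimensional $B$-module lies in $X$.

\begin{lem}\label{lem:central}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For $b\in B$ we have $\theta(1\ot b)\in Z\ot B$. Thus each $\chi\in X$ defines an operator $\theta_\chi$ on $B$ by $\theta_\chi(b)=(\chi\ot1)\theta(1\ot b)$.
\item If $c\in\fm_\chi$, then $\theta_\chi(c^2)\in Z$ and $\theta_\chi(c^2b)=\theta_\chi(c^2)\,b$ for all $b\in B$.
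\end{enumerate}
\end{lem}

\begin{proof}
Put $\lambda(a)=\rho(a\ot1)$ and $\mu(a)=\rho(1\ot a)$, so that $Ha^{(1)}=a^{(2)}H+\lambda(a)$ and $Ha^{(2)}=a^{(1)}H+\mu(a)$. Let $E\colon A_2\to B\ot B$ be the projection with kernel $B^{(1)}HB^{(1)}$. It is a map of $B^{(1)}$-bimodules, and
\[
E(Hb^{(1)}H)=\theta(1\ot b),\qquad E((p\ot q)H)=-p^{(1)}\lambda(q),\qquad E(H(p\ot q))=\mu(q)p^{(1)}.
\]

(a) For $a\in B$ we have
\[
Hb^{(1)}Ha^{(1)}-a^{(1)}Hb^{(1)}H=Hb^{(1)}\lambda(a)+\mu(a)b^{(1)}H.
\]
Apply $E$, and write $m_b(p\ot q\ot r)=pbq\ot r$. We obtain
\[
\theta(1\ot b)a^{(1)}-a^{(1)}\theta(1\ot b)=m_b\big(\sigma_1(1\ot\mu)\lambda(a)-(1\ot\lambda)\mu(a)\big).
\]
Now evaluate (P6) for $(i,j)=(2,1)$ at $a^{(2)}$. As $\rho_2\sigma_1(a^{(2)})=0$, it reads $(1\ot\mu)\lambda(a)=\sigma_1(1\ot\lambda)\mu(a)$. So $\theta(1\ot b)$ commutes with $B\ot1$, and hence lies in $Z\ot B$.

(b) Write $\fm=\fm_\chi$. We work modulo $\fn=\fm^{(1)}A_2+A_2\fm^{(1)}$, which is a $(B\ot B)$-subbimodule of $A_2$. For $y\in\fm$ and $b\in B$, moving $b$ through the left or the right copy of $H$ gives
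\begin{equation}\label{eq:slide}
b^{(2)}Hy^{(1)}H\equiv H(by)^{(1)}H\equiv Hy^{(1)}Hb^{(2)}.
\end{equation}
Since $c^{(2)}H=Hc^{(1)}-\lambda(c)$, we have $c^{(2)}A_2\subseteq B\ot B+\fn$. Taking $b=y=c$ in \eqref{eq:slide}, we find $u\in B\ot B$ with $H(c^2)^{(1)}H\equiv u$. Taking $y=c^2$ then gives $b^{(2)}u\equiv H(c^2b)^{(1)}H\equiv ub^{(2)}$. Now apply $E$ and reduce modulo $\fm B\ot B$, which contains $E(\fn)$. As $1\notin\fm B$, we conclude that $b\,\theta_\chi(c^2)=\theta_\chi(c^2b)=\theta_\chi(c^2)\,b$.
\end{proof}

\subsection{The Linkage Graph}
\begin{Def}
For distinct $\chi,\psi\in X$, choose $c\in\fm_\chi\setminus\fm_\psi$, and draw an arrow $\chi\to\psi$ if $\psi(\theta_\chi(c^2))=0$. Let $X_0$ be the set of characters of $Z$ occurring in $B/J$. Let $X_r$ be the set of endpoints of directed paths of length at most $r$ that start in $X_0$. With $C$ as in Section~\ref{sec:one}, call $\chi$ \emph{good} if $\theta_\chi$ induces a bijection of $B/C$.
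\end{Def}
The arrows do not depend on the choice of $c$, because $\theta_\chi(c^2)c'^2=\theta_\chi(c'^2)c^2$ for $c,c'\in\fm_\chi$ by Lemma~\ref{lem:central}(b).

\begin{thm}\label{thm:graph}
Let $d\geq2$. The equivalent conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:one} hold if and only if every character in $X_{d-2}$ is good.
\end{thm}

\begin{proof}
Write $(\mathrm a_d)$ for condition (a) of Theorem~\ref{thm:one}. Suppose that $(\mathrm a_k)$ holds, so that $M=A_k^J$ is finite-dimensional. Let $\Omega_k\subseteq X$ consist of the characters that factor through the image of $Z^{(i)}$ in $M$ for some $i\le k$.

Step 1: We show that $(\mathrm a_{k+1})$ holds if and only if every $\chi\in\Omega_k$ is good. As in the proof of Theorem~\ref{thm:one}, $(\mathrm a_{k+1})$ means that $\theta^{(i)}$ is bijective on $M\ot B/C$ for all $i\le k$. By Lemma~\ref{lem:central}(a), this operator depends only on the structure of $M$ as a right $Z^{(i)}$-module, and it does so functorially. If all composition factors of this module are good, then $\theta^{(i)}$ is bijective. Conversely, since $Z$ is commutative, each composition factor $\chi$ occurs both as a submodule and as a quotient. So the bijectivity of $\theta^{(i)}$ makes $\theta_\chi$ injective and surjective on $B/C$.

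It remains to prove that $(\mathrm a_k)$ implies $\Omega_k=X_{k-1}$. For $k=1$ this is the definition of $X_0$. Assume $(\mathrm a_{k+1})$. Then $A^J_{k+1}$ is a nonzero free left $M$-module, so $M$ embeds in it. Hence $\Omega_{k+1}$ is the union of $\Omega_k$ and the set of characters of $A^J_{k+1}$, regarded as a left $Z$-module through position $k+1$. Fix $\psi\in X\setminus\Omega_k$, and let $K_\psi$ be the corresponding $Z$-module. By induction, it suffices to show that
\begin{equation}\label{eq:claim}
K_\psi\ot_ZA_{k+1}^J\neq0\quad\Longleftrightarrow\quad \chi\to\psi\text{ for some }\chi\in\Omega_k.
\end{equation}

Step 2: We shorten the presentation \eqref{eq:KK}. Let $V=M\ot_{A_k}A_{k+1}$. Lemma~\ref{lem:N}, applied for $k-1$ and for $k$, gives a decomposition of right $A_k$-modules
\[
V=(M\ot B)\oplus MH_kA_k,\qquad M\ot B=\im N_{k,k+1},\qquad MH_kA_k=\sum_{j\le k}\im N_{k,j}.
\]
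The ideal $\JJ_k$ annihilates $M\ot B$ from the right. So $M\ot B$ remains a direct summand of $V'=V/V\JJ_k$. For $j\le k$ we have $U_{k,j}(J)\subseteq H_k\JJ_k$. By Lemma~\ref{lem:ideal}, it follows that $A^J_{k+1}$ is the cokernel of the $Z$-linear map
\[
L=U_{k,k+1}\colon M\ot J\to V'.
\]

Step 3: We localize at $\psi$. Since $\psi\notin\Omega_k$, there is $c\in Z$ with $\psi(c)=1$ and $c^{(i)}=0$ in $M$ for all $i\le k$. Then $\chi(c)=0$ for all $\chi\in\Omega_k$. Also $c\in J$, because $B/J$ embeds in $M$. The relation $c^{(k+1)}H_k=H_kc^{(k)}-\rho_k(c^{(k)})$ shows that $cV'\subseteq M\ot B$. Therefore $\Lambda(m\ot b)=L(m\ot c^{2k}b)$ defines a $Z$-linear endomorphism of $M\ot B$. Projecting onto $M\ot B$ and using Lemma~\ref{lem:U}, we get
\[
\Lambda(m\ot b)=\theta^{(k)}\cdots\theta^{(1)}(m\ot c^{2k}b).
\]
The inclusion $M\ot B\to V'$ and the map $c^{2k}\colon M\ot B\to M\ot J$ become isomorphisms when $c$ is inverted. Hence $K_\psi\ot_ZA^J_{k+1}$ is the cokernel of the operator induced by $\Lambda$ on $M\ot(B/\fm_\psi B)$.

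Decompose $M$ into generalized eigenspaces for the right action of $Z^{\ot k}$, and choose a composition series of each. The operator $\Lambda$ respects these. By Lemma~\ref{lem:central}(b), on a factor with character $(\chi_1,\dots,\chi_k)$ it acts by
\[
b\mapsto\theta_{\chi_k}\cdots\theta_{\chi_1}(c^{2k}b)=\theta_{\chi_1}(c^2)\cdots\theta_{\chi_k}(c^2)\,b .
\]
On the nonzero space $B/\fm_\psi B$ this is the scalar $\prod_i\psi(\theta_{\chi_i}(c^2))$. The cokernel is nonzero exactly when one of these scalars vanishes, which proves \eqref{eq:claim}.
\end{proof}

\subsection{A Dimension Formula}
The same triangular matrix computes the size of $A_d^J$ when the basis theorem fails. Recall that a linear map is \emph{Fredholm} if its kernel and cokernel are finite-dimensional, and that its \emph{index} is $\dim\ker-\dim\operatorname{coker}$.

\begin{thm}\label{thm:index}
Assume that $B$ has no nonzero finite-dimensional left ideal, and that $\theta_\chi$ is Fredholm, of index $\iota(\chi)$, for every $\chi\in X$. Then every $A_k^J$ is finite-dimensional, and $A_{k+1}^J$ is a projective left $A_k^J$-module. For each finite-dimensional right $A_k^J$-module $M$,
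\begin{equation}\label{eq:dim}
\dim M\ot_{A_k^J}A^J_{k+1}=(k+1)\,\ell\dim M-\sum_{i=1}^k(k+1-i)\,\iota_i(M),
\end{equation}
where $\iota_i(M)$ is the sum of $\iota(\chi)$ over the composition factors $\chi$ of the $Z^{(i)}$-module $M$, counted with multiplicity.
\end{thm}

\begin{proof}
The index is additive under composition and along finite filtrations. So $\theta^{(i)}$ has index $\iota_i(M)$ on $M\ot B$. By Lemmas~\ref{lem:N} and~\ref{lem:U}, the map $U_k$ is Fredholm of index $\sum_i(k+1-i)\iota_i(M)$. Restricting it to $(M\ot J)^{\oplus(k+1)}$ lowers the index by $(k+1)\ell\dim M$. By Lemma~\ref{lem:ideal}(b), the kernel of the restriction is a finite-dimensional $B$-submodule of a direct sum of copies of $J$, so it is zero. Now \eqref{eq:dim} follows from \eqref{eq:KK}.

Taking $M=A_k^J$ shows inductively that all the quotients are finite-dimensional. The right side of \eqref{eq:dim} is additive on short exact sequences. Hence the right exact functor $-\ot_{A_k^J}A_{k+1}^J$ is exact on finite-dimensional modules, and $A_{k+1}^J$ is projective.
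\end{proof}

\subsection{The Polynomial Ring}
Take $F=K$ and $B=K[x]$ in Section~\ref{sec:poly}. Let $J=(f)$ with $f$ monic of degree $\ell$, and let $C$ be the span of $1,x,\dots,x^{\ell-1}$. Then $X=K$. For $u\in K$ we have
\[
\theta_u=R-\delta_u(S+\delta_u),\qquad \delta_u(p)=\beta(u,x)\frac{p(x)-p(u)}{x-u}.
\]
Since $S(x-u)+\beta(u,x)=\beta(x,u)$, it follows that
\[
\theta_u((x-u)^2)=\Phi(u,x),\qquad\text{where}\quad\Phi(u,v)=R(u-v)^2-\beta(u,v)\beta(v,u).
\]
The triangularity argument in Proposition~\ref{prop:poly} shows that $u$ is good exactly when $\varpi_+(u)\neq0$. Theorems~\ref{thm:one} and~\ref{thm:graph} now give the following.

\begin{cor}\label{cor:Kx}
The monomials $x_1^{a_1}\cdots x_k^{a_k}H_w$, with $0\le a_i<\ell$ and $w\in\Sigma_k$, form a basis of $A_k^J$ for all $k\le d$ if and only if there is no sequence $u_1,\dots,u_r\in K$ with $1\le r<d$ and
\[
f(u_1)=0,\qquad\Phi(u_1,u_2)=\dots=\Phi(u_{r-1},u_r)=0,\qquad\varpi_+(u_r)=0.
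\]
\end{cor}

If $\Phi(u,x)\neq0$, then $\theta_u$ maps $(x-u)^2B$ bijectively onto $\Phi(u,x)B$ by Lemma~\ref{lem:central}(b). Thus $\theta_u$ is Fredholm, and $\iota(u)=2-\deg_x\Phi(u,x)$. For the nil-Hecke algebra, where $R=0$ and $\beta=1$, formula \eqref{eq:dim} recovers the familiar dimension $d!\,\ell(\ell-1)\cdots(\ell-d+1)$.

\begin{exa}\label{ex:late}
Let $K=\mathbb{C}$, $R=1$ and $\beta=x_1x_2$, so that $H^2=1$ and $Hx_1=x_2H+x_1x_2$. Let $f=x-1/n$ for an integer $n\geq1$. Here $\varpi_+(u)=1-u^2$. For $u\neq0$, the equation $\Phi(u,v)=0$ means that $v\neq 0$ and $v^{-1}=u^{-1}\pm1$. The shortest sequence in Corollary~\ref{cor:Kx} is therefore $\frac1n,\frac1{n-1},\dots,1$. Hence $A_d^J\cong\mathbb{C}\Sigma_d$ for $d\le n$, and the basis theorem fails first in rank $n+1$.

In $M=A_n^J$ the eigenvalues of the $x_i$ lie in $X_{n-1}$, which does not contain $0$. So the $x_i$ are invertible, and $x_{i+1}^{-1}=H_ix_i^{-1}H_i+H_i$. This means that $x_i^{-1}-n$ is the $i$th Jucys--Murphy element of $\mathbb{C}\Sigma_n$. Consequently $x_i$ has an eigenvalue $\pm1$ only for $i=n$, on the sign representation. We have $\iota(\pm1)=1$, and $\iota(u)=0$ for all other $u$. Formula \eqref{eq:dim} gives
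\[
\dim A_{n+1}^J=(n+1)!-1.
\]
\end{exa}

\appendix

\section{Sharpness of the Hypotheses}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:six}(b)}\label{sec:indep}
Let $K=\mathbb{Q}$ and $B=K[x]/(x^3)$. In each item below, $\sigma$ is the flip and $R$, $S$, $\rho$ are zero unless stated otherwise. The indicated condition fails and the other eight hold. Note that the flip satisfies (P5) for every $\rho$, and the first two identities of (P8) for every $R$ and $S$.
\begin{itemize}
\item[(P2)] Let $\rho(x_1x_2)=x_1^2-x_2^2$, and let $\rho$ vanish on the other monomials. Then $\rho$ is not a $\sigma$-derivation, and $\rho\sigma+\sigma\rho=0$. The image of $\rho_i$ lies in the span of the monomials having at most one exponent equal to $1$. So every composite containing two copies of $\rho$ vanishes.
\item[(P3)] Let $R=x_1$.
\item[(P4)] Let $S=1$.
\item[(P5)] Let $\sigma$ be the algebra automorphism with $\sigma(x_1)=-x_1$ and $\sigma(x_2)=x_2$.
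\item[(P6)] Let $\rho=x_1x_2(x_1+x_2)\partial$. This $\sigma$-derivation of $K[x_1,x_2]$ descends to $B\ot B$, because $\rho(x_1^3)$ and $\rho(x_2^3)$ have degree $5$. It satisfies $\rho\sigma+\sigma\rho=0=\rho^2$. Both sides of (P7) kill the constants and raise degrees by $6$, so they vanish on $B^{\ot3}$. But the difference of the two sides of (P6), for $(i,j)=(1,2)$, sends $x_1$ to
\[
x_1x_2x_3(x_1+x_2+x_3)(x_1-x_3)=x_1x_2^2x_3(x_1-x_3)\neq0.
\]
\item[(P8)] Let $\sigma$ be the identity and $R=x_1$.\qed
\end{itemize}

\subsection{Nondegeneracy}
\begin{prop}\label{prop:nondeg}
Let $K$ be a field, let $n=\dim B<\infty$, and assume \textup{(P1)--(P9)}. If the map in Theorem~\ref{thm:all}\textup{(b)} is bijective for $J=0$ and all $d$, then $\sigma$ is nondegenerate.
\end{prop}

\begin{proof}
The hypothesis implies that $U_k$ is bijective for $M=A_k$ and all $k$. Hence $A_kH_kA_k=\sum_{j\le k}A_kU_{k,j}(B)$ has dimension $kn\dim A_k=k^2n^2\dim A_{k-1}$. By Theorem~\ref{thm:LNX}, the map
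\[
\bigoplus_{1\le i,j\le k}A_{k-1}\ot B\ot B\to A_kH_kA_k,\qquad (y\ot a\ot b)_{i,j}\mapsto H_i\cdots H_{k-1}\,y\,a^{(k)}H_kb^{(k)}H_{k-1}\cdots H_j,
\]
is onto. By comparing dimensions, it is injective. By the first formula in \eqref{eq:rank2}, it sends $\bigoplus_{i,j}A_{k-1}\ot\ker\tau$ into $A_k\ot B$, which has dimension $kn^2\dim A_{k-1}$. Thus $k\dim\ker\tau\le n^2$ for all $k$, and so $\tau$ is bijective.
\end{proof}

\subsection{The Basis of the Ideal}
The last example shows that the assertion about $\cJ_k$ cannot always be left out of Theorem~\ref{thm:one}(b).

\begin{exa}\label{ex:c}
Let $K$ be a field, $B=K[x]\times K$ and $e=(1,0)$. Let $\sigma$ be the flip, $R=0$ and $S=e\ot e$. Let $\rho=x_1\partial$ on $K[x]\ot K[x]$, and let $\rho=0$ on the other three blocks of $B\ot B$. On the tensor powers of $K[x]$ these are the parameters \eqref{eq:poly} with $\beta=x_1$. On all other blocks every term of (P4) and (P6) vanishes. The remaining conditions of Theorem~\ref{thm:six}(a) are immediate.

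Take $J=(x-1)K[x]\times K$ and $C=K\cdot1$, which is stable. In $A_2^J$ the idempotent $e^{(2)}$ is central. The block where $e^{(2)}=0$ is $K$, with $H=0$. In the other block $H^2=H$ and $(1-x_2)H=1$, so this block is $K$, with $H=1$ and $x_2=0$. Hence $\cB_2=\{1,H\}$ is a basis of $A_2^J$, and (c) holds for $d=2$. However $\theta(1\ot(1-e))=0$, so (a) fails.
\end{exa}

\end{document}
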